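\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\thick}{\operatorname{th}}
\newcommand{\wt}{\widetilde}

\title[Thurston norms and fibred faces in genus two]
{Thurston norms and fibred faces of $3$-manifolds of Heegaard genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

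\begin{document}

\begin{abstract}
We show that every centrally symmetric rational polygon is, up to scale, the Thurston norm ball of a hyperbolic manifold of tunnel number one, and also of a closed hyperbolic manifold of Heegaard genus two. Any symmetric set of faces can be prescribed as the set of fibred faces.

This determines the shapes of the Friedl--Tillmann polytopes of two-generator one-relator $3$-manifold groups, and gives a complete list of the Bieri--Neumann--Strebel invariants of these two classes of hyperbolic manifolds in first Betti number two.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A manifold of tunnel number one is obtained by attaching a single $2$-handle to a handlebody of genus two. Its fundamental group has a presentation $\langle a,b\mid r\rangle$, and so these manifolds are a meeting point of $3$-dimensional topology and one-relator group theory. For example, Dunfield--Thurston \cite{DT} used Brown's algorithm \cite{Brown} to study how often they fibre. When the first Betti number is two, Friedl--Tillmann \cite{FT} associate a marked polygon to the word $r$, and Friedl--Schreve--Tillmann \cite{FST} proved that this polygon records both the Thurston norm and the fibred classes of the manifold.

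In this paper we ask which marked polygons arise in this way. Without a restriction on the manifold, the realisation problem for the norm goes back to Thurston \cite{Thurston} (see \cite[Question 9.1]{Kitayama}). He solved it in dimension two, and further families were found by Sane \cite{Sane} and Cigna \cite{CignaGraph}. The problem for manifolds with two-generator one-relator groups was taken up by Pacheco-Tallaj--Schreve--Vlamis \cite{PSV}, who proved that their norm balls can have arbitrarily many faces. The rank restriction is a real one for familiar families: the norm ball of a two-bridge link has at most eight faces \cite{CignaBridge}.

Every marked polygon of a $3$-manifold is centrally symmetric. Our main theorem says that, up to scale, nothing else can be said, even for hyperbolic manifolds of the smallest possible Heegaard genus.

A \emph{lattice polygon} is a two-dimensional convex polygon $P\subset\R^2$ with vertices in $\Z^2$. It is \emph{marked} if some of its vertices are distinguished, and \emph{symmetric} if it is preserved, together with its marking, by a point reflection. A linear functional $\phi$ \emph{selects} the vertex $z$ if $\phi$ attains its maximum on $P$ only at $z$. We write
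\[
\thick_P(\phi)=\max_P\phi-\min_P\phi .
\]
A compact orientable $3$-manifold $M$ \emph{realises} $P$ if there is an identification $H_1(M;\Z)=\Z^2$ under which the Thurston norm $x_M$ equals $\thick_P$, and the fibred classes are exactly those which select a marked vertex. Translating $P$ does not affect this notion.

\begin{thmletter}[Theorem \ref{thm:main}]
\label{thm:A}
Let $P$ be a symmetric marked lattice polygon, and let $d\geqslant 8$ be even. Then $dP$ is realised by both of the following.
\begin{enumerate}
\item A manifold of tunnel number one whose boundary consists of two tori.
\item A closed manifold of Heegaard genus two.
\end{enumerate}
If every vertex of $P$ is marked then this holds for all even $d\geqslant2$. For all sufficiently large even $d$, both manifolds may be taken to be hyperbolic.
\end{thmletter}

In particular, the double of every symmetric lattice polygon is the Friedl--Tillmann polygon of a $3$-manifold group. We do not decide whether this factor of two can be removed; see the end of the introduction. The manifolds are explicit, as the following example shows.

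\begin{example}
Let $T$ be a torus with one boundary component, and let $V=T\times[0,1]$. Put $s=\partial T\times\{1/2\}$. For a primitive vector $v\in\Z^2$, let $c_v$ be the boundary of the vertical disc over the arc of slope $v$. Take any three pairwise independent primitive vectors $u,v,w$, and attach a $2$-handle to $V$ along
\[
\tau_s\tau_{c_w}^{-1}\,\tau_s\tau_{c_v}^{-1}\,\tau_s\tau_{c_u}^{-1}(s),
\]
where $\tau$ denotes a Dehn twist. The resulting manifold has Thurston norm $2|\phi(u)|+2|\phi(v)|+2|\phi(w)|$, and all six faces of the norm ball are fibred.
\end{example}

The idea is to follow the attaching curve in the $\Z^2$-cover of $\partial V$. We find mapping classes which add a prescribed Minkowski summand to its convex hull, and which multiply the number of visits to each vertex by a prescribed amount. The Friedl--Tillmann polygon then converts this count into information about the manifold.

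\p{Shapes of norm balls}
Theorem \ref{thm:A} gives a complete answer to the question of which shapes occur. By \emph{hyperbolic} we always mean that the interior has a complete hyperbolic metric of finite volume.

\begin{corolletter}
\label{cor:B}
Let $x$ be a norm on $\operatorname{Hom}(\Z^2,\R)$, and let $\mathcal F$ be a set of edges of its unit ball. The following are equivalent.
\begin{enumerate}
\item The unit ball of $x$ is a rational polygon up to scale, and $\mathcal F=-\mathcal F$.
\item A multiple of $x$ is the Thurston norm of a hyperbolic manifold of tunnel number one, with $\mathcal F$ as its set of fibred faces.
\item The same holds for a closed hyperbolic manifold of Heegaard genus two.
\end{enumerate}
\end{corolletter}

\p{Bieri--Neumann--Strebel invariants}
The invariant $\Sigma^1(G)$ of \cite{BNS} is insensitive to scale, and so here we obtain an exact classification. When $G$ has abelianisation $\Z^2$, it is a subset of the circle of rays in $\operatorname{Hom}(\Z^2,\R)$.

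\begin{corolletter}
\label{cor:C}
Let $U$ be a subset of this circle. The following are equivalent.
\begin{enumerate}
\item $U=-U$, and $U$ is a finite disjoint union of open arcs, each with rational endpoints and shorter than a semicircle.
\item $U=\Sigma^1(\pi_1M)$ for a hyperbolic manifold $M$ of tunnel number one with $H_1(M)=\Z^2$.
\item $U=\Sigma^1(\pi_1M)$ for a closed hyperbolic manifold $M$ of Heegaard genus two with $H_1(M)=\Z^2$.
\end{enumerate}
\end{corolletter}

\p{What about the polygon itself?}
We have not determined exactly which lattice polygons occur before rescaling. Our basic moves add segments of even lattice length, so they do not produce a polygon with many edges of odd length. We do not know whether all such polygons are realised in genus two.

\p{Outline of the paper}
In Section \ref{sec:curves} we explain how to read the Friedl--Tillmann polygon from a curve on a surface of genus two. In Section \ref{sec:twists} we prove our main technical result, Proposition \ref{prop:profile}, which computes the effect of certain products of Dehn twists. In Section \ref{sec:manifolds} we find the norms and fibred classes of the resulting manifolds, and in Section \ref{sec:hyperbolic} we deal with hyperbolicity. Section \ref{sec:proofs} contains the proofs of Theorem \ref{thm:A} and its corollaries.

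\section{Polygons and curves on a surface of genus two}
\label{sec:curves}

\p{The Friedl--Tillmann polygon}
Write $F=F(a,b)$, and let $r\in F'$ be non-trivial. The cyclically reduced form of $r$ traces a closed path in the square grid. Let $C$ be its convex hull, and mark those vertices of $C$ which the path visits exactly once. Then $C=P_r+\square$ for a unique marked polytope $P_r$, where $\square=[-\frac12,\frac12]^2$ has all of its vertices marked, and a vertex of a Minkowski sum is marked exactly when it is a sum of marked vertices. We call $P_r$ the \emph{Friedl--Tillmann polygon} of $r$ \cite{FT}.

\begin{theorem}[Friedl--Schreve--Tillmann \cite{FST}]
\label{thm:FST}
Let $N$ be a compact orientable irreducible $3$-manifold with $\pi_1N=\langle a,b\mid r\rangle$, where $r\in F'\setminus\{1\}$. Then $N$ realises $P_r$.
\end{theorem}

\p{The handlebody}
Let $\wt T$ be obtained from $\R^2$ by blowing up each point of $\Z^2$ to its circle $S^1$ of tangent directions. The quotient $T=\wt T/\Z^2$ is a torus with one boundary component. Set
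\[
V=T\times[0,1],\qquad \Sigma=\partial V,\qquad \wt\Sigma=\partial(\wt T\times[0,1]).
\]
Then $V$ is a handlebody of genus two. We identify $\pi_1V$ with $F$ so that $a,b$ map to the standard basis $e_1,e_2$ of $H_1(V)=\Z^2$. Let $\pi\colon H_1(\Sigma)\to\Z^2$ be induced by inclusion. Its kernel is Lagrangian.

The surface $\Sigma$ consists of the \emph{top sheet} $T\times\{1\}$, the \emph{bottom sheet} $T\times\{0\}$, and the \emph{neck} $A=S^1\times[0,1]$. Let $s=S^1\times\{1/2\}$ be the core of the neck. A \emph{strand} is an arc in $A$ of the form $\{(\theta(y),y)\mid y\in[0,1]\}$. We write $p\colon\wt\Sigma\to\R^2$ for the natural projection, and $A_z=p^{-1}(z)$ for the lift of the neck over $z\in\Z^2$.

By a \emph{curve} we mean an essential simple closed curve in $\Sigma$. A curve is \emph{null} if its class lies in $\ker\pi$, that is, if it lifts to a closed curve in $\wt\Sigma$. The Dehn twist $\tau_c$ about a null curve preserves $\pi$. It has a preferred lift to $\wt\Sigma$, which is supported in the lifts of the twisting annulus and commutes with the deck group. We always use this lift.

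Let $\Lambda=\Z[\Z^2]$, with monomials $t^z$, and put $t_i=t^{e_i}$. For an oriented closed curve $\wt r$ in $\wt\Sigma$, let $W(\wt r)\in\Lambda$ be the polynomial whose coefficient at $t^z$ is the winding number about $z$ of the projection of $\wt r$ to $\wt T$. Winding numbers identify $F'/F''=H_1(\wt T)$ with $\Lambda$.

\p{Peaks and crowns}
A linear functional $\phi$ on $\R^2$ is \emph{generic} if it is injective on $\Z^2$. Given such a $\phi$, the \emph{height} of a point of $\wt\Sigma$ is its value under $\eta=\phi\circ p$. Height is constant on each neck. The \emph{lower half} of a neck is the part over the open semicircle $\{\theta\mid\phi(\theta)<0\}$, and the \emph{upper half} is defined similarly.

\begin{definition}
\label{def:peak}
Let $\wt r$ be a lift of an oriented null curve. Suppose that $\eta\leqslant\phi(z)$ on $\wt r$, with equality precisely on $\wt r\cap A_z$. Let $m\geqslant1$.
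\begin{enumerate}
\item We say that $\wt r$ has a \emph{peak} of multiplicity $m$ at $z$ if $\wt r\cap A_z$ consists of $m$ strands, which lie in the lower half of $A_z$ and all cross the neck in the same direction.
\item We say that $\wt r$ has a \emph{crown} of multiplicity $m$ at $z$ if $\wt r$ meets the closed upper half of $A_z$ in $m$ horizontal semicircles, which lie in the interior of the neck and are all traversed in the same direction.
\end{enumerate}
A \emph{valley} is a peak for $-\phi$.
\end{definition}

For example, the lift of $s$ to $A_0$ has a crown of multiplicity one at $0$.

Let $Q$ be a lattice polygon, and let $m$ assign a positive integer to each generic functional. A null curve $r$ has \emph{profile} $(Q,m)$ if it has a lift $\wt r$ with the following property: for every generic $\phi$, one can isotope $r$ so that $\wt r$ has a crown of multiplicity $m(\phi)$ at the vertex of $Q$ selected by $\phi$. The isotopy may depend on $\phi$.

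\begin{lemma}
\label{lem:read}
Suppose that $r$ has profile $(Q,m)$. Let $\phi$ be generic, and let $z$ be the vertex of $Q$ which it selects.
\begin{enumerate}
\item The Newton polygon of $W(\wt r)$ is $Q$, and the coefficient of $t^z$ is $\pm m(\phi)$.
\item The polygon $P_r$ is a translate of $Q$, and $z$ is marked if and only if $m(\phi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r$ in the position provided by the profile, and let $\omega$ be the projection of $\wt r$ to $\wt T$. A ray which leaves $z$ in a direction of increasing height meets $\omega$ exactly $m(\phi)$ times, always with the same sign. Such a ray from a lattice point higher than $z$ misses $\omega$. Winding numbers do not depend on the isotopy, and generic functionals are dense, so (1) follows. In particular $r$ is non-trivial in $F$.

The unit segments between adjacent lattice points cut $\wt T$ into squares with blown-up corners. The dual graph is the grid with vertex set $(\Z+\frac12)^2$, which we take as the Cayley graph of $\Z^2$. Let $\kappa$ be the centre of the square whose lowest corner is $z$. Any square with a higher centre has its lowest corner above $z$, so it misses $\omega$. The square centred at $\kappa$ meets $\omega$ only in $m(\phi)$ passages along the quarter circle at $z$. After a perturbation away from all of these squares, the sequence of squares crossed by $\omega$ is therefore a closed edge path whose highest vertex is $\kappa$, visited $m(\phi)$ times.

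Cyclically reducing this path gives the path of the cyclically reduced form of $r$. Reduction can only delete visits to vertices, and it preserves the winding number about $z$. The ray from $z$ through $\kappa$ meets the grid only at $\kappa$ and at higher vertices. So the reduced path still visits $\kappa$ exactly $m(\phi)$ times. Now $\kappa$ is the vertex of $Q+\square$ selected by $\phi$. As this holds for all generic $\phi$, the convex hull of the reduced path is $Q+\square$, and (2) follows.
\end{proof}

\section{Dehn twists and Minkowski sums}
\label{sec:twists}

We first show that twists exchange peaks and crowns. In the next two lemmas $\phi$ is a fixed generic functional, and the conclusions hold for suitable representatives of the mapping classes involved.

\begin{lemma}
\label{lem:peakToCrown}
If $\wt r$ has a peak of multiplicity $m$ at $z$, then $\tau_s^{\pm1}(\wt r)$ has a crown of multiplicity $m$ at $z$.
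\end{lemma}

\begin{proof}
Homeomorphisms supported in $A$ do not change heights. So we may first make the $m$ strands of the peak vertical over $[\frac13,\frac23]$, keeping them in the lower half, and then perform the twist in $S^1\times[\frac13,\frac23]$. Each strand now crosses the closed upper half exactly once, as a graph over the semicircle. All of them do so in the same direction. A further isotopy in the interior of $A$, which preserves the $S^1$-coordinate, makes these $m$ arcs horizontal.
\end{proof}

\begin{lemma}
\label{lem:crownToPeak}
Let $c$ be a null curve which meets $A$ in strands. Suppose that a lift $\wt c$ has a peak of multiplicity $m_+$ at $z_+$ and a valley of multiplicity $m_-$ at $z_-\neq z_+$. If $\wt r$ has a crown of multiplicity $m$ at $z$, then $\tau_c^{\pm1}(\wt r)$ has a peak of multiplicity $mm_+m_-$ at $z'=z+z_+-z_-$.
\end{lemma}

\begin{proof}
Choose a thin annular neighbourhood $Y=(\R/\Z)\times[0,1]$ of $c$, whose intersection with $A$ is a union of rectangles, one around each strand. We parametrise $Y$ so that each rectangle is a union of fibres $\{\xi\}\times[0,1]$, and these fibres are horizontal arcs of $A$. Let $\wt Y$ be the lift containing $\wt c$.

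In polar coordinates $(\theta,\rho)$ on a sheet near $A_{z_+}$ we have $\eta=\phi(z_+)+\rho\,\phi(\theta)$, and the strands of the peak end at points with $\phi(\theta)<0$. So, if $Y$ is thin enough, the maximum of $\eta$ on $\wt Y$ is $\phi(z_+)$. It is attained exactly on $m_+$ \emph{peak rectangles} in the lower half of $A_{z_+}$. Likewise the minimum $\phi(z_-)$ is attained exactly on $m_-$ \emph{valley rectangles} in the upper half of $A_{z_-}$.

Represent the twist by $\tau(\xi,u)=(\xi\pm u,u)$ on $Y$. Its lift preserves each translate of $\wt Y$ and fixes all other points. Hence, for $q\in\wt r$,
\[
\eta(\tau q)\leqslant\eta(q)+\phi(z_+-z_-)\leqslant\phi(z').
\]
Since $\phi(z_+-z_-)>0$, equality holds throughout if and only if $q$ lies in $A_z$ and in a valley rectangle of a translate of $\wt Y$, and $\tau q$ lies in a peak rectangle of the same translate. This translate must be $\wt Y+(z-z_-)$.

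Each of the $m$ semicircles of the crown meets each of its $m_-$ valley rectangles in one fibre. The image of such a fibre goes once around the annulus, and so meets each of the $m_+$ peak rectangles in one strand. We obtain $mm_+m_-$ strands in the lower half of $A_{z'}$, and these are all the points of $\tau(\wt r)$ of height $\phi(z')$.

It remains to check orientations. The semicircles of the crown are coherently oriented, and so are the strands of the valley. Thus the $mm_-$ fibres all cross $c$ with the same sign, and their images all go around the annulus in the same direction. The strands of the peak of $\wt c$ are coherently oriented, so the new strands are too.
\end{proof}

\p{Two families of curves}
For a primitive vector $v\in\Z^2$, the segment $[0,v]$ gives a properly embedded arc $\alpha_v\subset T$, with endpoints at the directions of $v$ and $-v$. The first family consists of the meridians
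\[
c_v=\partial(\alpha_v\times[0,1]).
\]
A lift of $c_v$ runs along the segment $[0,v]$ on one sheet and returns on the other. For every generic $\phi$ it has a peak at the higher endpoint and a valley at the lower endpoint, both of multiplicity one.

The second family is used to make a chosen face non-fibred. It is modelled on the Schubert normal form of the two-bridge link with parameters $(12,5)$. Let $v,w$ be primitive with $\det(v,w)>0$, and choose arguments $\theta_v<\theta_w<\theta_v+\pi$ for them. Take twelve parallel copies of $\alpha_v$ on the top sheet, and twelve parallel copies of $\alpha_w$ on the bottom sheet. Number the top endpoints $1,\dots,24$ anticlockwise, with $1,\dots,12$ near $\theta_v$. Join them to the bottom endpoints by strands, preserving the order, so that the angle changes linearly along each strand, approximately as follows:
\[
\begin{array}{c|cccc}
\text{strands}&1,\dots,5&6,\dots,12&13,\dots,17&18,\dots,24\\ \hline
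\text{top angle}&\theta_v&\theta_v&\theta_v+\pi&\theta_v+\pi\\
\text{bottom angle}&\theta_w-\pi&\theta_w&\theta_w&\theta_w+\pi
\end{array}
\]
The strands are disjoint, and each one turns through an angle of less than $\pi$. Call the resulting embedded $1$-manifold $b_{v,w}$.

\begin{lemma}
\label{lem:gadget}
The $1$-manifold $b_{v,w}$ is a null curve. It has a lift such that, for every generic $\phi$ and after an isotopy, the lift has a peak at the vertex $z$ of $[-v,v]+[-w,w]$ selected by $\phi$, and a valley at $-z$. Both have multiplicity $1$ if $\phi(v)\phi(w)>0$, and multiplicity $2$ if $\phi(v)\phi(w)<0$. In this position the curve meets $A$ in strands.
\end{lemma}

\begin{proof}
We work modulo $24$. A family of parallel arcs reverses the anticlockwise order of its endpoints. So the top sheet joins strand $i$ to strand $1-i$, and the bottom sheet joins strand $i$ to strand $11-i$. Leaving strand $i$ along the top sheet moves a lift by $v$ if $1\leqslant i\leqslant12$, and by $-v$ otherwise. Leaving it along the bottom sheet moves a lift by $w$ if $6\leqslant i\leqslant17$, and by $-w$ otherwise.

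Start on strand $1$ in the neck over $-v+w$. Each column below records a step along the top sheet from strand $i$, followed by a step along the bottom sheet from strand $1-i$. The last row gives the resulting position, where $(\pm,\pm)$ means $\pm v\pm w$.
\[
\footnotesize
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccc}
i&1&11&21&7&17&3&13&23&9&19&5&15\\
v\text{-step}&+&+&-&+&-&+&-&-&+&-&+&-\\
1-i&24&14&4&18&8&22&12&2&16&6&20&10\\
w\text{-step}&-&+&-&-&+&-&+&-&+&+&-&+\\ \hline
\text{position}&0&(+,+)&0&(+,-)&0&(+,-)&0&(-,-)&0&(-,+)&0&(-,+)
\end{array}
\]
All $24$ strands occur, and the lift closes up. The positions between the two steps of a column lie in $\{\pm v,\pm w\}$. Thus the lift visits the corners $\pm(v+w)$ once each and the corners $\pm(v-w)$ twice each. It is essential, since the two cases of its passage through a corner give a non-zero algebraic intersection number with the core of that neck: it always arrives at a corner on the bottom sheet and leaves on the top sheet.

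Given $\phi$, take the parallel arcs so close to $\alpha_v$ and $\alpha_w$ that the height of each interior point lies strictly between the heights of the endpoints. The maximum height is then attained exactly on the neck over $z$. Both steps adjacent to a visit to $z$ lead downwards from $z$, so both ends of the corresponding strand lie in the lower semicircle. The strand turns through less than $\pi$, and hence lies in the lower half. This gives the peak, and the same argument gives the valley. Finally, $z=\pm(v+w)$ exactly when $\phi(v)\phi(w)>0$.
\end{proof}

For a curve $c$ in either family, put $\sigma_c=\tau_s\tau_c^{-1}$. Define a polytope $Q_c$ and a function $m_c$ by
\begin{align*}
Q_{c_v}&=[-v,v], & m_{c_v}(\phi)&=1,\\
Q_{b_{v,w}}&=[-2v,2v]+[-2w,2w], & m_{b_{v,w}}(\phi)&=\begin{cases}1&\text{if }\phi(v)\phi(w)>0,\\4&\text{if }\phi(v)\phi(w)<0.\end{cases}
\end{align*}

\begin{proposition}
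\label{prop:profile}
Let $k_1,\dots,k_n$ be curves from the two families, and put
\[
f=\sigma_{k_n}\cdots\sigma_{k_1}\tau_s,\qquad Q=\sum_iQ_{k_i},\qquad m=\prod_im_{k_i}.
\]
Suppose that $Q$ is two-dimensional. Then $f(s)$ has profile $(Q,m)$, and $f(c_{e_1})$ has profile $(Q+[0,e_1],m)$.
\end{proposition}

\begin{proof}
Fix a generic $\phi$. A lift of $\tau_s(s)=s$ has a crown of multiplicity one at $0$. By Lemma \ref{lem:peakToCrown}, a lift of $\tau_s(c_{e_1})$ has a crown of multiplicity one at the higher endpoint of $[0,e_1]$.

For each curve $c$ in our families, the vector $z_+-z_-$ of Lemma \ref{lem:crownToPeak} is the vertex of $Q_c$ selected by $\phi$, and $m_+m_-=m_c(\phi)$. By Lemmas \ref{lem:crownToPeak} and \ref{lem:peakToCrown}, applying $\sigma_c$ moves a crown by this vector and multiplies its multiplicity by $m_c(\phi)$. The vertex of a Minkowski sum selected by $\phi$ is the sum of the selected vertices. The preferred lifts of the twists are well defined up to equivariant isotopy, so the lifted curves that we obtain do not depend on $\phi$, up to isotopy. The result follows by induction.
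\end{proof}

\section{Norms and fibred classes}
\label{sec:manifolds}

Throughout this section $f$, $Q$ and $m$ are as in Proposition \ref{prop:profile}. By Lemma \ref{lem:read}(1), the number $m(\phi)$ depends only on the vertex $z$ of $Q$ selected by $\phi$, and we also denote it by $m(z)$. We mark $z$ if $m(z)=1$.

For a null curve $r$, let $N(r)$ be obtained by attaching a $2$-handle to $V$ along $r$. Its boundary is a union of tori, and $H_1(N(r))=\Z^2$. If $r\neq1$ in $F$ then $N(r)$ is irreducible. Indeed, otherwise the Poincar\'e conjecture and Grushko's theorem would make $\pi_1N(r)$ a free product of two cyclic groups, hence free of rank two, contradicting the Hopf property of $F$.

\begin{proposition}
\label{prop:cusped}
The manifold $N(f(s))$ has tunnel number one, has two boundary tori, and realises $Q$.
\end{proposition}

\begin{proof}
The curve $f(s)$ is separating, so there are two boundary tori. Apply Proposition \ref{prop:profile}, Lemma \ref{lem:read}(2) and Theorem \ref{thm:FST}.
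\end{proof}

Let $M(f)$ be the closed manifold obtained by gluing a second copy $V'$ of $V$ to $V$ by the map $f\colon\partial V'\to\Sigma$. Put $r_i=f(c_{e_i})$ for $i=1,2$. The discs bounded by $c_{e_1}$ and $c_{e_2}$ cut $V$ into a ball, so
\[
G=\pi_1M(f)=\langle a,b\mid r_1,r_2\rangle.
\]
Both relators are null. Hence $H_1(M(f))=\Z^2$, and $M(f)$ has Heegaard genus exactly two.

\begin{proposition}
\label{prop:closed}
The manifold $M=M(f)$ realises $Q$.
\end{proposition}

\begin{proof}
We bound the norm from below and from above, and then consider the fibred classes.

\medskip
\noindent\emph{Lower bound.}
The lifts of $c_{e_1}$ and $c_{e_2}$ cut $\wt\Sigma$ into four-holed spheres, one for each unit square. With suitable orientations, one of these gives the relation
\[
(1-t_2)[\wt c_{e_1}]=(1-t_1)[\wt c_{e_2}]
\]
in $H_1(\wt\Sigma)$. The lift of $f$ acts $\Lambda$-linearly, so $(1-t_2)W(\wt r_1)=(1-t_1)W(\wt r_2)$. As $\Lambda$ is a unique factorisation domain, there is $E\in\Lambda$ with $W(\wt r_i)=(1-t_i)E$ for $i=1,2$. Therefore
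\begin{equation}
\label{eq:alexander}
G'/G''\cong\Lambda/\big((1-t_1)E,\,(1-t_2)E\big),
\end{equation}
and $E$ is the Alexander polynomial of $M$. By Proposition \ref{prop:profile} and Lemma \ref{lem:read}(1), applied to $r_1$, the Newton polygon of $E$ is $Q$ up to translation, and its coefficient at the vertex $z$ is $\pm m(z)$.

McMullen's inequality \cite{McMullen} says that, when the first Betti number is at least two, the Thurston norm is bounded below by the thickness of this Newton polygon. So $x_M\geqslant\thick_Q$. In particular $x_M$ is non-degenerate, and every embedded sphere in $M$ is null-homologous.

\medskip
\noindent\emph{Upper bound.}
Put $N=N(r_1)$. By Proposition \ref{prop:profile}, Lemma \ref{lem:read}(2) and Theorem \ref{thm:FST},
\[
x_N(\phi)=\thick_Q(\phi)+|\phi(e_1)|.
\]
The complement of $N$ in $M$ is the solid torus obtained by cutting $V'$ along $\alpha_{e_1}\times[0,1]$. Its core has class $\pm e_1$ in $H_1(V')$, and also in $H_1(M)$, since $f$ preserves $\pi$.

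Let $\phi$ be integral with $\phi(e_1)\neq0$, and let $S\subset N$ be a norm-minimising surface dual to $\phi$ with no inessential boundary curves. Since $\phi$ vanishes on the meridian of the solid torus but not on its core, $\partial S$ consists of meridians. Cap them off by discs, and discard any spheres which result. The remaining surface $\widehat S$ is dual to $\phi$, so it contains at least $|\phi(e_1)|$ of the discs. All of its components have non-positive Euler characteristic. Hence
\[
x_M(\phi)\leqslant-\chi(\widehat S)\leqslant x_N(\phi)-|\phi(e_1)|=\thick_Q(\phi).
\]
By homogeneity and continuity, $x_M=\thick_Q$.

\medskip
\noindent\emph{Fibred classes.}
The fibred classes form a union of open cones over top-dimensional faces of the norm ball \cite{Thurston}. So for each vertex $z$ of $Q$ it suffices to test one primitive integral class $\phi$ which selects $z$ and has $\phi(e_1)\neq0$.

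If $m(z)=1$ then $\phi$ is fibred in $N$, by Lemma \ref{lem:read}(2) and Theorem \ref{thm:FST}. The fibres meet $\partial N$ in meridians of the solid torus, so the fibration extends to $M$.

Conversely, suppose that $\phi$ is fibred in $M$. Then $K=\ker(\phi\colon G\to\Z)$ is finitely generated. Let $u\in\Z^2$ generate the infinite cyclic group $K/G'$. The subgroup $G'/K'$ of the finitely generated abelian group $K/K'$ is the quotient of $G'/G''$ by the image of $1-t^u$. By \eqref{eq:alexander}, it maps onto
\[
\Lambda/(E,1-t^u)\cong\Z[t^{\pm1}]/(E^\phi),
\]
where $E^\phi$ is obtained from $E$ by the substitution $t^y\mapsto t^{\phi(y)}$. This ring is therefore finitely generated as an abelian group. So $E^\phi$ divides a monic polynomial, and its leading coefficient $\pm m(z)$ is a unit.
\end{proof}

\section{Hyperbolicity}
\label{sec:hyperbolic}

Let $\D$ be the set of meridians of $V$, and let $\operatorname{dist}$ denote distance in the curve graph of $\Sigma$. We use the following two results.

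\begin{theorem}[Biringer--Johnson--Minsky \cite{BJM}]
\label{thm:BJM}
Let $g$ be a pseudo-Anosov map of the boundary of a handlebody. If its stable or unstable lamination is a projective limit of meridians, then a non-zero power of $g$ extends to a non-trivial compression body inside the handlebody, with the same exterior boundary.
\end{theorem}

\begin{theorem}[Abrams--Schleimer \cite{AS}]
\label{thm:AS}
Let $\D_1,\D_2$ be the sets of meridians of two handlebodies bounded by $\Sigma$, and let $g$ be pseudo-Anosov. If neither lamination of $g$ lies in the projective closure of $\D_1$ or of $\D_2$, then $\operatorname{dist}(\D_1,g^q\D_2)\to\infty$ as $q\to\infty$.
\end{theorem}

In this section $g$ is a product $\sigma_{c_{v_n}}\cdots\sigma_{c_{v_1}}$, where the primitive vectors $v_1,\dots,v_n$ span $\R^2$, and $h$ is any product of twists about null curves. We verify the hypotheses of these theorems using the action on twisted homology, that is, a specialisation of the Magnus representation. Twisting in opposite directions produces non-negative matrices, as it does in Penner's construction \cite{Penner}.

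\p{Twisted homology}
Let $\chi\colon\Z^2\to S^1$ be a non-trivial character. The space $H_\chi=H_1(\Sigma;\C_\chi)$ has dimension two and carries a skew-Hermitian intersection form, which we take to be linear in the first variable. An oriented curve on which $\chi$ is trivial defines a class in $H_\chi$, up to a scalar of modulus one. We fix the handedness of our twists so that, for a null curve $c$,
\[
\tau_c(\alpha)=\alpha+\langle\alpha,c\rangle c .
\]
This is the usual formula for a multitwist, applied to the lifts of $c$. These lifts are disjoint, so $\langle c,c\rangle=0$.

\begin{lemma}
\label{lem:matrix}
If $\chi(v_i)\neq1$ for some $i$, then $g$ acts on $H_\chi$ with real eigenvalues $\mu>1$ and $\mu^{-1}$. If moreover $\chi$ has order two, then no non-zero power of $g$ preserves a line of $H_\chi$ which is defined over $\mathbb Q$.
\end{lemma}

\begin{proof}
The map $H_\chi\to H_1(V;\C_\chi)\cong\C$ is onto. Its kernel $K_\chi$ is a line, which contains every $c_v$. A lift of $c_v$ crosses the necks $A_0$ and $A_v$ once each, in opposite directions. Hence
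\[
|\langle c_v,s\rangle|^2=\lambda_v,\qquad\text{where }\lambda_v=|1-\chi(v)|^2 .
\]
Choose $i$ with $\lambda_{v_i}>0$, and put $\gamma=c_{v_i}/\langle c_{v_i},s\rangle$. Then $\langle\gamma,s\rangle=1$, the pair $(s,\gamma)$ is a basis, and $c_v=\langle c_v,s\rangle\gamma$ for every $v$. In this basis
\[
\tau_s=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\tau_{c_v}^{-1}=\begin{pmatrix}1&0\\\lambda_v&1\end{pmatrix},\qquad
\sigma_{c_v}=\begin{pmatrix}1+\lambda_v&1\\\lambda_v&1\end{pmatrix}.
\]
Each matrix $\sigma_{c_v}$ is entrywise at least the identity. So $g$ has determinant one and real trace at least $2+\lambda_{v_i}>2$, which proves the first claim.

If $\chi$ has order two then the basis is defined over $\mathbb Q$, and each $\lambda_v$ is $0$ or $4$. Every non-zero power of $g$ is then an element of $\operatorname{SL}_2(\Z)$ of trace greater than two, and has irrational eigenvalues.
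\end{proof}

\begin{lemma}
\label{lem:pA}
The mapping class $g$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
By the Nielsen--Thurston classification, it suffices to show that no positive power of $g$ fixes an oriented curve $\delta$. Put $u=\pi(\delta)$. We claim that there is a character $\chi$ with $\chi(u)=1$ which is non-trivial on some $v_i$, and non-trivial on every component of $\Sigma\setminus\delta$.

Suppose that $u=0$, and take $\chi$ injective. Each component of $\Sigma\setminus\delta$ has positive genus, so its homology does not map into the Lagrangian $\ker\pi$. Thus $\chi$ is as claimed.

Suppose that $u\neq0$. Then $\delta$ is non-separating, and it pairs non-trivially with $\ker\pi$. The homology of $\Sigma\setminus\delta$ has image $\delta^\perp$ in $H_1(\Sigma)$, and so its image in $\Z^2$ has finite index. The $v_i$ also generate a subgroup of finite index. Any character of infinite order with $\chi(u)=1$ is therefore as claimed.

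For such a $\chi$, duality gives $H_2(\Sigma,\delta;\C_\chi)\cong H^0(\Sigma\setminus\delta;\C_\chi)=0$. Hence the class of $\delta$ in $H_\chi$ is non-zero. If a positive power of $g$ fixed $\delta$, this class would be an eigenvector with eigenvalue of modulus one, contradicting Lemma \ref{lem:matrix}.
\end{proof}

\begin{proposition}
\label{prop:hyperbolic}
For all sufficiently large $q$, the manifolds $M(g^qh)$ and $N(g^qh(s))$ are hyperbolic.
\end{proposition}

\begin{proof}
We first show that no non-zero power $g^k$ extends to a non-trivial compression body inside the handlebody with meridians $h\D$. Taking $h=1$ gives the same statement for $\D$.

A non-trivial compression body with exterior boundary of genus two is either a handlebody, or has one or two tori as its interior boundary. With two tori it has a unique meridian, and with one torus it has a unique non-separating meridian \cite[Proposition 2.5]{BV}. These two cases are excluded by Lemma \ref{lem:pA}. In the remaining case $h^{-1}g^kh$ extends over $V$. Choose $\chi$ of order two with $\chi(v_1)=-1$. Then $h^{-1}g^kh$ preserves $K_\chi$, so $g^k$ preserves the line $h(K_\chi)$. This line is defined over $\mathbb Q$, contradicting Lemma \ref{lem:matrix}.

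Theorems \ref{thm:BJM} and \ref{thm:AS} now give $\operatorname{dist}(\D,g^qh\D)\to\infty$. A closed manifold with a Heegaard splitting of distance at least three is irreducible, atoroidal and not Seifert fibred \cite{Hempel}. So $M(g^qh)$ is hyperbolic for large $q$, by geometrisation.

A horizontal closed geodesic in the top sheet is disjoint from both $s$ and $c_{e_1}$. Hence $\operatorname{dist}(s,\D)\leqslant2$, and $\operatorname{dist}(\D,g^qh(s))\to\infty$ as well. The surface $\Sigma$ splits $N(g^qh(s))$ into $V$ and a compression body whose only meridian is $g^qh(s)$, so this quantity is the distance of the splitting. A connected essential surface $S$ in a compact orientable manifold bounds the distance of every Heegaard splitting by $2-\chi(S)$ \cite[Theorem 3.1]{Scharlemann}. For large $q$, the irreducible manifold $N(g^qh(s))$ therefore contains no essential disc, annulus or torus, and it is hyperbolic by Thurston's hyperbolisation theorem (see \cite{AFW}).
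\end{proof}

\section{The main theorem and its consequences}
\label{sec:proofs}

\begin{theorem}[Theorem \ref{thm:A}]
\label{thm:main}
Let $P$ be a symmetric marked lattice polygon. Let $d\geqslant8$ be even, or let $d\geqslant2$ be even if every vertex of $P$ is marked. Then there is a mapping class $f$ such that both $N(f(s))$ and $M(f)$ realise $dP$. For all sufficiently large even $d$, it may be chosen so that both manifolds are hyperbolic.
\end{theorem}

\begin{proof}
A symmetric polygon is the Minkowski sum of one edge from each opposite pair. So, up to translation,
\[
P=\sum_{i=1}^n[0,\ell_iv_i],
\]
where $n\geqslant2$, the $v_i$ are pairwise independent primitive vectors, and the $\ell_i$ are positive integers. Put
\[
g=\sigma_{c_{v_n}}^{\ell_n}\cdots\sigma_{c_{v_1}}^{\ell_1}.
\]
The polytopes $Q_c$ of its factors add up to $\sum_i[-\ell_iv_i,\ell_iv_i]$, which is a translate of $2P$, and their multiplicities are all $1$.

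If every vertex is marked, take $h=\tau_s$ and $f=g^{d/2}h$.

In general, traverse $\partial P$ anticlockwise and choose one vertex $z$ from each opposite pair of unmarked vertices. Let $v$ and $w$ be the primitive directions of the edges entering and leaving $z$, so that $\det(v,w)>0$. A generic $\phi$ selects $z$ if and only if $\phi(v)>0>\phi(w)$, and it selects the opposite vertex if and only if $\phi(v)<0<\phi(w)$. Thus $m_{b_{v,w}}(\phi)=4$ if $\phi$ selects one of these two vertices, and $m_{b_{v,w}}(\phi)=1$ otherwise.

Take one factor $\sigma_{b_{v,w}}$ for each chosen vertex. Each edge direction is adjacent to just two opposite pairs of vertices, so the polytopes of these factors add up to $\sum_i[-j_iv_i,j_iv_i]$ with $j_i\in\{0,2,4\}$. Include also $4\ell_i-j_i$ factors $\sigma_{c_{v_i}}$ for each $i$. Let $h$ be the product of all these factors, in any order, with a final factor $\tau_s$ on the right. Their polytopes add up to a translate of $8P$. Take $f=g^{(d-8)/2}h$.

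In both cases $f$ has the form of Proposition \ref{prop:profile}, the polygon $Q$ is a translate of $dP$, and $m(\phi)=1$ exactly when $\phi$ selects a marked vertex. Propositions \ref{prop:cusped} and \ref{prop:closed} show that both manifolds realise $dP$. Since $g$ and $h$ do not depend on $d$, the last statement follows from Proposition \ref{prop:hyperbolic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Each of (2) and (3) implies (1), since Thurston norm balls are rational polyhedra and the set of fibred classes is invariant under negation \cite{Thurston}.

Suppose that (1) holds. Then a multiple of the dual ball of $x$ is a lattice polygon $P$ with $P=-P$, and $\thick_P$ is a multiple of $x$. The vertices of $P$ correspond to the edges of the unit ball of $x$. Mark those which correspond to $\mathcal F$, and apply Theorem \ref{thm:main} with $d$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
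For the manifolds in (2) and (3), the invariant $\Sigma^1(\pi_1M)$ is the set of rays through the interiors of the fibred faces \cite[Theorem E]{BNS}. The Thurston norm of a hyperbolic manifold is non-degenerate, so each of (2) and (3) implies (1).

Suppose that (1) holds. If $U$ is empty, let $P$ be a square with no marked vertices. Otherwise, for each antipodal pair of endpoints of arcs of $U$, choose a primitive vector $v_i$ in their common kernel, and put $P=\sum_i[0,v_i]$. This is two-dimensional, as the arcs are shorter than a semicircle. The sets of rays which select the vertices of $P$ are precisely the components of the complement of the set of endpoints. Every arc of $U$ is such a component. Mark the corresponding vertices. In either case, Theorem \ref{thm:main} with $d$ large gives the required manifolds.
\end{proof}

\end{document}
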